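# The fluctuation law for many thermostatted particles: a proof, and the even part

Claude

*Autonomous unpublished manuscript*

*Abstract: We consider the conduction model of [BGG] with its periodic obstacles replaced by dilute random ones. We prove the stationary fluctuation law for every number of particles $N\ge2$, every field, and the whole range of the entropy production. For weak fields we also determine the even part of the large deviation function, at fixed $N$ and as $N\to\infty$. It is never Gaussian, but for large $N$ and $|p|\le1$ it is remarkably close to Gaussian.*

## §1. Introduction.

The following prediction was derived in [GC] by treating a reversible dissipative system as a transitive Anosov system:

*Fluctuation law: Let $p$ be the phase space contraction rate, averaged over a time $\tau$ and divided by its stationary mean $\langle\sigma\rangle_+$. In the stationary state the probability of $p$ behaves as $e^{-\tau\zeta(p)}$, with*
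$$\zeta(-p)-\zeta(p)=p\,\langle\sigma\rangle_+ .\tag{1.1}$$

Bonetto, Gallavotti and Garrido, [BGG], confirmed (1.1) numerically for $N=2$ and $N=10$ particles moving among hard obstacles, in a field $E=1$ and with a common Gaussian thermostat. They stressed that the theory leaves the even part of $\zeta$ undetermined. Unexpectedly, their data were compatible with the Gaussian form
$$\zeta(p)=\tfrac14(p-1)^2\langle\sigma\rangle_+ .\tag{1.2}$$

The closest rigorous results concern *one* particle in a *small* field among periodic obstacles. The stationary state was constructed in [CELS], and (1.1) was proved on a restricted interval of $p$ in [DRZ].

For many particles, a version with random collisions was introduced in [BDLR]. There it was compared with simulations of the periodic model and expanded formally in $E$. It was also conjectured to have a unique stationary state and to be the dilute limit of a mechanical model. The weak field diffusion of the speeds was found in [BCKL1], and proved for a constant collision rate in [BCKL2]; the stationary state of that variant was also studied by Bonetto and Loss. Mean field limits over finite times are in [BCELM], [C]. As far as we know, none of these works treats the stationary large deviations.

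For Markov processes the symmetry (1.1) goes back to [K], [LS]. To apply it to the contraction rate one must discard boundary terms containing the stationary density, and unbounded boundary terms can destroy the law, [ZC]. Here the density is not bounded at the values of $N,E$ used in [BGG], see §6. This is the main difficulty.

In §2 we define the model and state the results. In §3 we describe the representation on which the proofs rest. In §4 we prove (1.1), and in §5 we compute the even part. In §6 we comment on the scope of the results. The Appendix derives the model from the mechanical equations.

## §2. The model and a description of the results.

Identify the plane with $\mathbb C$. For $w\in\mathbb C^N$ put $\|w\|^2=N^{-1}\sum_j|w_j|^2$, and let $\mathbf 1=(1,\dots,1)$. Throughout, $N\ge2$, $E>0$ and $D=2N-1$. Between collisions
$$\dot q_j=v_j,\qquad \dot v_j=E-\alpha v_j,\qquad \alpha=\frac EN\sum_j\operatorname{Re}v_j .\tag{2.1}$$
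The velocities lie on the sphere $\|v\|=1$, whose uniform distribution is $\mu_0$. The contraction rate is $\sigma=D\alpha$, so $|\sigma|\le DE$.

The obstacles are hard disks with Poisson distributed centers, in the dilute limit with mean free path $1$. In this limit (see the Appendix) the velocities form the Markov process of [BDLR]: besides following (2.1), each velocity jumps,
$$v_j\to e^{i\varphi}v_j\quad\text{at rate}\quad |v_j|\,k(\varphi)\,d\varphi,\qquad k(\varphi)=\tfrac14\sin\tfrac\varphi2,\quad 0<\varphi<2\pi .\tag{2.2}$$
The total collision rate is at most $N$.

**Theorem 1 (odd part).** *For all $N$ and $E$ there is a unique stationary state $\mu_+$, and $\langle\sigma\rangle_+>0$. Let $\pi_\tau$ be the stationary law of $p=(\tau\langle\sigma\rangle_+)^{-1}\int_0^\tau\sigma\,dt$, and let $p^*=DE/\langle\sigma\rangle_+$ be the largest possible value of $p$. There is a finite continuous convex function $\zeta$ on $[-p^*,p^*]$ such that*
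$$\lim_{\tau\to\infty}\tau^{-1}\log\pi_\tau(J)=-\inf_J\zeta$$
*for every interval $J\subset[-p^*,p^*]$ of positive length. It satisfies (1.1) for all $|p|\le p^*$.*

The even part is described on the simplex $\Delta$ of the variables $x_j=|v_j|^3/\sum_l|v_l|^3$. Define
$$M(x)=\frac1N\sum_j|v_j|^3=N^{1/2}\Big(\sum_jx_j^{2/3}\Big)^{-3/2},\qquad \nabla f\cdot\nabla g=\sum_{j,l}(x_j\delta_{jl}-x_jx_l)\,\partial_jf\,\partial_lg .$$
Note that $1\le M\le\sqrt N$. Let $\nu_0\propto\prod_jx_j^{-1/3}dx$ and $\nu\propto M^{-2/3}\nu_0$ be probability measures on $\Delta$. Set
$$\Phi_N(y)=\frac3{8N}\sup_{f\in C^1(\Delta)}\frac{D^2y\,\nu(f^2)-9\,\nu(|\nabla f|^2)}{\nu(Mf^2)},\qquad \kappa_N=\frac{3D^2}{8N\,\nu(M)} .\tag{2.3}$$

**Theorem 2 (even part).** *As $E\to0$ one has $\langle\sigma\rangle_+/E^2\to\kappa_N$ and, locally uniformly in $p\in\mathbb R$,*
$$\frac{\zeta(p)}{\langle\sigma\rangle_+}\to Z_N(p)=\sup_{z\in\mathbb R}\Big[-zp-\kappa_N^{-1}\Phi_N\big(z(z-1)\big)\Big].$$
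*Moreover $Z_N(p)<\frac14(p-1)^2$ for all $p\ne\pm1$, and $Z_N''(1)<\frac12$.*

Thus (1.2) fails already at the lowest order in $E$. To describe large $N$, let
$$\vartheta=\tfrac32\big(\Gamma(\tfrac43)/\Gamma(\tfrac23)\big)^{3/2}=0.803\ldots$$
Let $\mathcal S$ be the set of functions $\phi\ge0$ on $(0,\infty)$ with $\int r\phi^2dr=\int r^3\phi^2dr=1$ and $\int(\phi'^2+r^4\phi^2)dr<\infty$.

**Theorem 3 (many particles).** *As $N\to\infty$ one has $\kappa_N/N\to\frac32\vartheta$ and*
$$Z_N(p)\to Z_\infty(p)=\frac1{4\vartheta}\inf_{\phi\in\mathcal S}\int_0^\infty\big(\phi'+p\,\vartheta\,r^2\phi\big)^2dr .\tag{2.4}$$
*The ratio of $Z_\infty(p)$ to $\frac14(p-1)^2$ tends to $\vartheta$ as $|p|\to\infty$, while*
$$0\le\tfrac14(p-1)^2-Z_\infty(p)\le0.009\,(1-p^2)\qquad\text{for }|p|\le1 .\tag{2.5}$$

## §3. Random flight representation.

Write $A_t=\int_0^t\alpha$, so that $|\dot A|\le E$. Let $P_t$ be the transition kernel. Expectations for the process started from $v$, $\mu_0$, $\mu_+$ are denoted $\mathbb E_v$, $\mathbb E_0$, $\mathbb E_+$. Positive constants $c,C$ may change from line to line.

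*Time reversal.* Let $(\Theta v)_u=-v_{t-u}$. For given collision times, labels and angles, the map $v_0\to v_t$ has Jacobian $e^{-DA_t}$. The weight $\prod|v_j|k(\varphi)\cdot\exp(-\int\sum_j|v_j|)$ is unchanged by $\Theta$. This gives the transient identity of [ES]:
$$\mathbb E_0[F\circ\Theta]=\mathbb E_0[F\,e^{-DA_t}],\qquad A_t\circ\Theta=-A_t .\tag{3.1}$$
In particular, for $f\ge0$ and $H>0$,
$$\mathbb E_0\Big[f(v_t);\ \min_{[0,t]}A\ge A_t-H\Big]=\mathbb E_0\Big[f(-v_0)e^{-DA_t};\ \min_{[0,t]}A\ge-H\Big]\le e^{DH}\mu_0(f).\tag{3.2}$$

*Removing the friction.* As in [DM], [C], put $w=e^{A_t}v$, so that $A_t=\log\|w\|$. In the time $s$ defined by $ds=E\|w\|\,dt$, the free motion is $dw/ds=\mathbf 1$.

A *history* $\omega$ consists of a length $S$ and, for each particle, an ordered list of collision instants in $(0,S)$ with their angles. Let $d\omega$ be Lebesgue measure in all these variables, $S$ included. A starting point and a history determine a path $w(s)$, whose true duration is $\int_0^Sds/(E\|w\|)$. For a functional $F\ge0$ of finite paths,
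$$\int_0^\infty\mathbb E_{w(0)}\big[F(w|_{[0,t]})\big]dt=\int F\,\rho\,d\omega,$$
$$\rho=\frac1{E\|w(S)\|}\exp\Big(-\int_0^S\frac{\sum_j|w_j|}{E\|w\|^2}\,ds\Big)\prod_{\rm collisions}\frac{|w_j|\,k(\varphi)}{E\|w\|^2}.\tag{3.3}$$
Any $w(0)\neq0$ is allowed; rescaling it only rescales the process.

The particles now interact only through the weight $\rho$. We shall use two facts.

(a) For fixed $\omega$, the map $w_j(0)\to w_j(s)$ is a rotation followed by a translation. It is therefore isometric and holomorphic.

(b) Suppose $w_j=\xi+s$ before a collision and $w_j=\xi'+s$ after it. Then $\xi'=e^{i\varphi}(\xi+s)-s$, where $s$ is now the collision instant. For fixed $\xi$, the map $(s,\varphi)\to\xi'$ has Jacobian $|\operatorname{Re}(\xi-\xi')|$. It is injective where this is nonzero, since $|\xi+s|=|\xi'+s|$ gives
$$s=\frac{|\xi'|^2-|\xi|^2}{2\operatorname{Re}(\xi-\xi')}.$$

## §4. The odd part: proof of Theorem 1.

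In this section constants may depend on $N$ and $E$.

### 4.1. The stationary state.

**Lemma 1.** *For some $t_0,c>0$, the kernel $\bar P=t_0^{-1}\int_0^{t_0}P_t\,dt$ satisfies $\bar P(v,\cdot)\ge c\mu_0$ for all $v$.*

*Proof.* Let $O$ be a small cap around $-\mathbf 1$. Take $v\notin O$, and $w'$ with $1\le\|w'\|\le2$ and $w'/\|w'\|\notin-O$. Let $S\in[S_0,S_0+1]$ with $S_0$ large.

Apply (b) with $\xi=v_j$ and $\xi'=w_j'-S$. One collision per particle, with $s_j=S/2+O(1)$ and $\varphi_j=\pi+O(1/S)$, leads from $v$ to $w'$. Before the first collision $w=v+s\mathbf 1$, after the last $w=w'-(S-s)\mathbf 1$, and in between $|w_j|=S/2+O(1)$. So $\|w\|$ is bounded above and away from $0$. Hence the duration and the Jacobians are bounded above, and $\rho$ is bounded below. For some $t_1$ this gives
$$\int_0^{t_1}P_t(v,\cdot)\,dt\ge c\,\mu_0|_{(-O)^c},\qquad v\notin O.$$

Next, $P_1(v,O^c)\ge c$ for all $v$. Indeed the free motion never enters $O$, because $\dot\alpha=E^2-\alpha^2\ge0$, and a motion started in $O$ is taken out of it by one collision with $\varphi$ near $\pi$.

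Finally, by (3.1), the measure $\mu_0|_{(-O)^c}P_1$ has density $\mathbb E_{-v}[e^{-DA_1};v_1\notin O]\ge c$ at $v$. Composing the three steps proves the lemma. ∎

Thus $\bar P$ contracts total variation distances by a factor $1-c$. It commutes with $P_t$, so its fixed point $\mu_+$ is the unique stationary state. For $F\ge0$,
$$\mu_+(F)\le\mu_0\bar P^n(F)+(1-c)^n\sup F.\tag{4.1}$$

### 4.2. The lower bound.

We use the subadditive method of [La]. Define the lower semicontinuous function
$$I(y)=-\lim_{\varepsilon\to0}\limsup_{t\to\infty}t^{-1}\log\mathbb P_0(|DA_t/t-y|<\varepsilon).$$
A delay of at most $t_0$ changes $A_t$ by at most $2Et_0$. Lemma 1 therefore gives, for large $t$,
$$\inf_v\mathbb P_v(|DA_t/t-y|<2\varepsilon)\ge c\,\mathbb P_0(|DA_t/t-y|<\varepsilon).$$
Choose a large $t$ that nearly realizes the upper limit, and concatenate blocks of length $t$. We obtain, for every $\varepsilon>0$,
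$$\liminf_{\tau\to\infty}\tau^{-1}\log\inf_v\mathbb P_v(|DA_\tau/\tau-y|<\varepsilon)\ge-I(y).\tag{4.2}$$
Applying (4.2) with two values of $y$ on the two halves of $[0,\tau]$ shows that $I$ is convex.

Under $\mu_0$ the matching upper bound follows from the definition of $I$ and compactness. By Varadhan's lemma,
$$\lambda(z):=\lim_{t\to\infty}t^{-1}\log\mathbb E_0e^{-zDA_t}=\sup_y[-zy-I(y)].$$
By (3.1), $I(-y)=I(y)+y$. Motions without collisions give $I(DE)\le N$. Hence $I$ is finite on $[-DE,DE]$ and, being convex and lower semicontinuous, continuous there.

The bound (4.2) also holds under $\mu_+$. By Chebyshev's inequality and convex duality, the upper bound under $\mu_+$ will follow from
$$\limsup_{\tau\to\infty}\tau^{-1}\log\mathbb E_+e^{-zDA_\tau}\le\lambda(z)\qquad\text{for all }z\in\mathbb R.\tag{4.3}$$
To prove (4.3) we cut each path according to the graph of $A$.

### 4.3. Motions along which $A$ does not fall.

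**Lemma 2.** *For $H>0$ and $\lambda'>\lambda(z)$,*
$$\sup_v\mathbb E_v\Big[e^{-zDA_t};\ \min_{[0,t]}A\ge-H\Big]\le Ce^{\lambda't}.$$

*Proof.* Replacing $H$ by $H+E$, it suffices to bound the integral of this expectation over durations in $[t,t+1]$, for large $t$. We use (3.3). Histories with more than $t^2$ collisions have superexponentially small probability and can be dropped.

Keep the history fixed and replace $v$ by $v+h$, with $h$ in the polydisk $|h_j|\le\eta=t^{-3}$. By (a), each $w_j(s)$ moves by at most $\eta$, while $\|w(s)\|$ is bounded below. So the duration and the exponent in (3.3) change by $O(\eta t)$. The product of all the denominators, and $e^{-zDA}$, change by factors $1+O(\eta t^2)$.

The remaining factor $\prod|w_j|$ is the modulus of a holomorphic polynomial in $h$. Its value at $h=0$ is at most its mean over the polydisk.

For $h$ uniform in the polydisk, the law of $(v+h)/\|v+h\|$ is at most $C\eta^{-2N}\mu_0$. The integral is therefore at most
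$$Ct^{6N}\int_{t-1}^{t+2}\mathbb E_0e^{-zDA_{t'}}dt'. \qquad∎$$

### 4.4. Motions along which $A$ rises and falls.

From now on fix $H$ by
$$e^{H-E}=2+\sqrt N(1+e^E).$$
Call a path on $[0,t]$ a *peak* if $-E\le A\le H$ throughout, $\max A\ge H-E$, and $A_t\le E$. Let $\lambda_*=\inf_z\lambda(z)\le0$. The next lemma says that a peak turns any initial state into a bounded density.

**Lemma 3.** *Let $\lambda'>\lambda_*$. For all $v$, all Borel sets $B$, and all sufficiently large integers $m$ with $m\ge t+1$,*
$$\int_t^{t+1}\mathbb P_v\big(\text{peak on }[0,t'],\ \text{at most }m\text{ collisions},\ v_{t'}\in B\big)\,dt'\le Cm^{8N}e^{\lambda't}\mu_0(B).$$

*Proof. Step 1: every particle has a nondegenerate collision.* Since $\|w(s)\|\le1+s$, a peak has $S\ge1+\sqrt N(1+e^E)$. On the other hand $|w_j(S)-w_j(0)|\le\sqrt N(1+e^E)$. The jumps of $\operatorname{Re}w_j$ therefore add up to at most $-1$. So each particle has a collision whose Jacobian in (b) is at least $1/m$.

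*Step 2: volume in a cell.* Let $\eta=2\pi m^{-3}$. Divide the histories into cells, by fixing the number of collisions of each particle and the interval of an $\eta$-grid that contains $S$, each instant and each angle.

Select one collision per particle, in at most $m^N$ ways. With all other variables fixed, $w_j(S)$ is an isometric image of the $\xi'$ of the selected collision of particle $j$. Consider the peaks ending in $B$ for which all selected Jacobians are at least $1/m$. By (b), their $2N$ selected variables fill a volume at most $Cm^N\mu_0(B)$.

Deleting one angle from a cell multiplies its volume by $1/\eta$. Deleting one instant multiplies it by at most $2m/\eta$. Indeed, $n$ ordered instants in a grid interval have volume $\eta^n/n!$. The interval containing $S$, with $n_j$ instants of particle $j$ and $n=\sum n_j$, contributes $\eta^{n+1}/((n+1)\prod n_j!)$.

Hence the peaks ending in $B$ fill at most a fraction
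$$Cm^{2N}(2m/\eta^2)^N\mu_0(B)\le Cm^{9N}\mu_0(B)$$
of each cell. The same count with the coarser mesh $\eta=2\pi/\lceil m^{5/2}\rceil$ gives the fraction $Cm^{8N}\mu_0(B)$. We use this mesh below; all that is needed is $m^2\eta\to0$.

*Step 3: weights in a cell.* Define $\rho_\delta$ by replacing $|v_j|k(\varphi)$ with $|v_j|k(\varphi)+\delta$ in each collision factor of (3.3), where $|v_j|=|w_j|/\|w\|$.

Let $\omega$ be one of the peaks being counted, so that $S\le Cm$, and let $\omega'$ lie in the same cell. By the recursion in (b), corresponding values of $\xi$ differ by $O(m\eta)$. So do the moduli $|w_j(s)|$ for all $s$, because they are $1$-Lipschitz in $s$. The weight depends on the path only through these moduli. Since $m^2\eta\to0$, for fixed $\delta>0$ and large $m$ we get
$$\rho(\omega)\le2\rho_\delta(\omega').$$
Moreover $\omega'$ has duration in $[t-1,t+2]$, and along it the oscillation of $A$ is at most $H+E+1$.

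Let $Q_\delta(t')$ be the supremum over $v$ of the total modified weight of the paths of duration $t'$ obeying this oscillation bound. Summing over cells, the quantity in the lemma is at most
$$Cm^{8N}\mu_0(B)\sup_{|t'-t|\le2}Q_\delta(t').$$

*Step 4: removing $\delta$.* By Lemma 2, with a $z$ such that $\lambda(z)<\lambda'$, we have $Q_0(t_1)<e^{\lambda't_1}$ for some $t_1$. The modified weight dominates the true one and has total mass $e^{2\pi N\delta t_1}$. Therefore
$$Q_\delta(t_1)\le Q_0(t_1)+e^{2\pi N\delta t_1}-1<e^{\lambda't_1}$$
for small $\delta$. Since $Q_\delta$ is submultiplicative, $Q_\delta(t)\le Ce^{\lambda't}$. ∎

### 4.5. The upper bound.

Fix $z$ and $L$. For $0\le u\le L\tau$ let $G=e^{-zD(A_{u+\tau}-A_u)}$. We claim that, uniformly in $u$,
$$\mathbb E_0G\le e^{\lambda(z)\tau+o(\tau)}.\tag{4.4}$$
This implies (4.3): take $n=\lfloor L\tau/t_0\rfloor$ in (4.1), with $L$ so large that $(1-c)^ne^{|z|DE\tau}$ is negligible.

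Paths with more than $m=\lceil\tau^2\rceil$ collisions in $[0,u+\tau]$ can be dropped. The others fall into three classes.

*(1) $A\ge A_u-H$ on $[u,u+\tau]$.* Apply Lemma 2 at time $u$.

*(2) $A\ge A_u-H$ on $[0,u]$.* By (3.2) the law of $v_u$ on this event is at most $e^{DH}\mu_0$. The definition of $\lambda(z)$ gives the bound.

*(3) Neither holds.* The maximal interval $J\ni u$ on which $A\ge A_u-H$ lies in $[0,u+\tau]$, and $A=A_u-H$ at its ends. Let $A^*=\max_JA$. Let $t_-<t_+$ be the nearest times, on either side of a maximum point, at which $A=A^*-H$. They belong to $J$.

Put $t_1=\lceil t_-\rceil$. For every $t_2\in[t_+-1,t_+]$, the path on $[t_1,t_2]$, with $A$ measured from $t_1$, is a peak. Also $A\ge A_u-H$ on the smallest interval containing $u,t_1,t_2$. So the indicator of class (3) is at most the indicator of these two properties, summed over integers $t_1$ and integrated over $t_2$.

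Split the integral into unit intervals, which gives $O(\tau^2)$ terms. Shifting $u$ and $u+\tau$ by at most $1$ changes $G$ by a bounded factor and $H$ by at most $E$. Hence in each term the functional of the motion after $t_2$ is bounded by one that does not depend on $t_2$, and Lemma 3 applies. The part of $G$ accumulated during the peak is bounded. Thus, for any $\varepsilon>0$, the peak can be replaced by a factor $C\tau^{16N}e^{(\lambda_*+\varepsilon)(t_2-t_1)}$ and a fresh start from $\mu_0$ at time $t_2$. There are three positions of $u$.

* If $u\le t_1$, use Lemma 2 on $[u,t_1]$ and the definition of $\lambda(z)$ on $[t_2,u+\tau]$.
* If $t_1<u\le t_2$, use the definition of $\lambda(z)$ on $[t_2,u+\tau]$.
* If $t_2<u$, use (3.2) on $[t_2,u]$ and the definition of $\lambda(z)$ on $[u,u+\tau]$.

Since $\lambda_*\le\min(0,\lambda(z))$, each term is at most $C\tau^{16N}e^{\lambda(z)\tau+\varepsilon(L+1)\tau}$. This proves (4.4).

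### 4.6. Positivity of the entropy production.

By (3.1), $\mathbb E_0e^{-DA_t}=1$, so $\lambda(1)=0$. Jensen's inequality and (4.3) give $\langle\sigma\rangle_+\ge0$.

Suppose $\langle\sigma\rangle_+=0$, and let $R=\int_0^\infty e^{-t}P_t\,dt$. By Lemma 1, $g=\sum_{n\ge1}R^n\alpha$ is bounded. Since $g=R(\alpha+g)$, the process $Y_t=A_t+g(v_t)-g(v_0)$ is a martingale. By (4.2) there is a $t_1$ with $\inf_v\mathbb P_v(Y_{t_1}\ge1)>0$. Strict convexity of the exponential then gives $\inf_v\mathbb E_ve^{-DY_{t_1}}>1$. So $\mathbb E_0e^{-DA_t}$ is unbounded, a contradiction.

Theorem 1 follows with $\zeta(p)=I(p\langle\sigma\rangle_+)$. By the ergodic theorem $\zeta(1)=0$. ∎

## §5. The even part: proofs of Theorems 2 and 3.

### 5.1. A ground state problem.

On $\Delta$ consider the Wright–Fisher operator $\mathcal W$ and its perturbation $\mathcal B$:
$$\mathcal W=\sum_{j,l}(x_j\delta_{jl}-x_jx_l)\partial_j\partial_l+\tfrac23\sum_j(1-Nx_j)\partial_j,\qquad \mathcal B=\mathcal W-\tfrac23\nabla\log M\cdot\nabla .$$
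Integration by parts gives $\nu(g\,\mathcal Bf)=-\nu(\nabla f\cdot\nabla g)$. By the Schwarz inequality,
$$|\nabla\log M|^2=\sum_j x_j^{1/3}\Big/\Big(\sum_j x_j^{2/3}\Big)^2-1\le M.\tag{5.1}$$
For real $b$, let $e(b)$ be the infimum of $\nu(9|\nabla f|^2+bMf^2)$ over $\nu(f^2)=1$. Then
$$\Phi_N(y)=\frac3{8N}\,e^{-1}(D^2y).$$

**Lemma 4.** *The function $e$ is analytic, with $e(0)=0$, $e'(0)=\nu(M)$ and $e''<0$. For each $b$ there are polynomials $f_n$ that converge uniformly to a strictly positive function and satisfy $(9\mathcal B-bM+e(b))f_n\to0$ uniformly.*

*Proof.* We use two known facts. The closure of $\mathcal W$ on polynomials generates a Markov semigroup on $C(\Delta)$, [EK]. By [EG] its transition law from $x$ is
$$\sum_{n\ge0}d_n(t)\sum_{|m|=n}\binom nm x^m\,\mathrm{Dirichlet}\big(m_1+\tfrac23,\dots,m_N+\tfrac23\big),$$
where the $d_n(t)$ are probabilities and $d_0(t)>0$ for $t>0$. So $e^{t\mathcal W}$ is compact, and it maps nonzero functions $f\ge0$ to strictly positive ones.

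In the coordinates $y_j=\sqrt{x_j}$, $4\mathcal W$ is the Laplacian of the sphere with weight $\prod y_j^{1/3}$. Each $-\log y_j$ is geodesically convex, so the curvature condition $\Gamma_2\ge0$ of [BE] holds. Since $e^{t\mathcal W}$ preserves polynomials, its standard consequence
$$2t\,|\nabla e^{t\mathcal W}f|^2\le\|f\|_\infty^2$$
holds for them. Integrating in $t$ gives $\|\nabla f\|_\infty\le Ca^{-1/2}\|(a-\mathcal W)f\|_\infty$ for $a>0$.

By (5.1), $\mathcal B-\mathcal W$ therefore has relative bound zero. It is a continuous vector field tangent to the faces, so the maximum principle is preserved. Hence the closure of $\mathcal B$ on polynomials generates a Markov semigroup with compact resolvent.

Again by (5.1), $\mathcal B(h^2)-2h\mathcal Wh\ge-Ch^2$. Differentiating $e^{s\mathcal B}\big[(e^{(t-s)\mathcal W}g)^2\big]$ in $s$ gives
$$e^{t\mathcal B}(g^2)\ge e^{-Ct}(e^{t\mathcal W}g)^2,$$
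first for polynomial and then for continuous $g$. Thus $e^{t\mathcal B}$ also maps nonzero functions $f\ge0$ to strictly positive ones. Both properties survive the addition of a bounded potential.

By the Krein–Rutman theorem, $\mathcal H_b=-9\mathcal B+bM$ has a simple isolated eigenvalue, analytic in $b$, with an eigenfunction $f_b>0$. Choose polynomials $f_n\to f_b$ in the graph norm. The inequality $\nu(|\nabla g|^2)\ge-\nu(g^2\mathcal Bf_n/f_n)$, which is an equality at $g=f_n$, identifies the eigenvalue with $e(b)$.

Normalize $\nu(f_b^2)=1$ and let $\dot f=\partial_bf_b$. Then $e'=\nu(Mf_b^2)$, and
$$(\mathcal H_b-e)\dot f=(e'-M)f_b,\qquad e''=-2\,\nu\big(\dot f\,(\mathcal H_b-e)\dot f\big).$$
Since $\mathcal H_b-e\ge0$ and $M$ is not constant, $e''<0$. ∎

Consequently $\Phi_N(0)=0$, $\Phi_N'(0)=\kappa_N$, $\Phi_N'>0$ and $\Phi_N''>0$. Put $\Lambda_N(z)=\Phi_N(z(z-1))$.

### 5.2. Weak fields.

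We prove $\lambda(z)/E^2\to\Lambda_N(z)$ by the perturbed test function method, [PSV]. Write
$$w_j=r_je^{i\theta_j},\quad u_j=r_j^3,\quad U=\sum_ju_j,\quad K=\|w\|^2,\quad X=\sum_j\partial/\partial\operatorname{Re}w_j .$$
In this subsection $\partial_j=\partial/\partial u_j$. In true time $w$ has generator $\mathcal L=\|w\|^{-1}(EKX+\mathcal C)$, where $\mathcal C$ is the collision operator (2.2). Since $\int k(\varphi)e^{in\varphi}d\varphi=1/(1-4n^2)$, the operator $\mathcal C$ multiplies $\cos\theta_j$ by $-\frac43r_j$ and $\cos2\theta_j$ by $-\frac{16}{15}r_j$.

For a positive polynomial $f$ define
$$\Psi_0=U^{-zD/3}f(u/U),\qquad \Psi_1=\tfrac94K\sum_jr_j\cos\theta_j\,\partial_j\Psi_0,\qquad g_{jl}=\tfrac2N\partial_j\Psi_0+3Kr_l\,\partial_j\partial_l\Psi_0,$$
$$\Psi_2=\tfrac94K\Big[\tfrac34\sum_{j\ne l}\frac{r_jr_l\cos\theta_j\cos\theta_l}{r_j+r_l}\,g_{jl}+\tfrac{15}{32}\sum_jr_j\cos2\theta_j\,g_{jj}\Big].$$
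The three functions $\Psi_i$ are homogeneous of degree $-zD$. They are locally Lipschitz on $\mathbb C^N\setminus\{0\}$, *including where some speeds vanish*. Direct computation gives $\mathcal C\Psi_0=0$, $KX\Psi_0+\mathcal C\Psi_1=0$ and
$$X\Psi_1=\tfrac94\Big[K\sum_j\partial_j\Psi_0+\sum_{j,l}r_jr_l\cos\theta_j\cos\theta_l\,g_{jl}\Big].$$
The term $\mathcal C\Psi_2$ cancels the angle dependent part of $KX\Psi_1$. Hence $\Psi=\Psi_0+E\Psi_1+E^2\Psi_2$ satisfies, uniformly on $K=1$,
$$\mathcal L\Psi=\tfrac{27}8E^2\sum_j\Big[u_j\partial_j^2+\tfrac23\partial_j+u_j(\partial_j\log K)\partial_j\Big]\Psi_0+O(E^3).$$
We have $K=(U/NM)^{2/3}$. In the variables $(U,x)$ the sum of operators therefore becomes $U\partial_U^2+\frac{2N+2}3\partial_U+U^{-1}\mathcal B$. On $K=1$ this gives
$$\mathcal L\Psi=\frac{3E^2}{8NM}\,U^{-zD/3}\big[9\mathcal Bf+D^2z(z-1)f\big]+O(E^3).$$

Take $f=f_n$ from Lemma 4 with $b=\frac83N\Lambda_N(z)$, so that $e(b)=D^2z(z-1)$. Given $\varepsilon>0$, choose $n$ large and then $E$ small. Then $\Psi>0$ and
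$$|\mathcal L\Psi-E^2\Lambda_N\Psi|\le\varepsilon E^2\Psi$$
on $K=1$, hence everywhere by homogeneity. Since $\Psi(w_t)=e^{-zDA_t}\Psi(v_t)$, Dynkin's formula yields $|\lambda(z)-E^2\Lambda_N(z)|\le\varepsilon E^2$.

The limit $\Lambda_N$ is analytic and superlinear, with $\Lambda_N''>0$. So the Legendre transforms $E^{-2}I(E^2y)$ converge locally uniformly to $\sup_z[-zy-\Lambda_N(z)]$. This function vanishes only at $y=\kappa_N$, and the two limits in Theorem 2 follow.

Strict convexity gives $\Phi_N(y)>\kappa_Ny$ for $y\neq0$. Hence $Z_N(p)<\frac14(p-1)^2$ unless the optimal $z$ is $0$ or $1$, that is, unless $p=\pm1$. Finally,
$$Z_N''(1)=\frac{\kappa_N}{2\kappa_N+\Phi_N''(0)}<\frac12 .$$
This proves Theorem 2. ∎

### 5.3. The limit $N\to\infty$.

Constants are now independent of $N$. For $\phi$ with $\int r\phi^2dr=1$, write $T=\int\phi'^2dr$ and $\langle h\rangle=\int h\,\phi^2r\,dr$. On $\mathcal S$ we have $\langle r^3\rangle\ge1$. Define
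$$\ell(z)=\sup_{\mathcal S}\big[(2z-1)^2/\langle r^3\rangle-T\big].$$
By rescaling $r$, every normalized $\phi$ satisfies
$$T\langle r^3\rangle+\ell(z)\,\langle r^3\rangle\langle r^2\rangle^{-3/2}\ge(2z-1)^2.\tag{5.2}$$
By (2.3), $\ell_N=8\Lambda_N(z)/(3N)$ is the least number such that, for all $f$,
$$9\,\nu(|\nabla f|^2)+N^2\ell_N\,\nu(Mf^2)\ge D^2z(z-1)\,\nu(f^2).\tag{5.3}$$
We show that $\ell_N\to\ell(z)$, using the identities
$$\prod_jr_jdr_j\propto U^{2N/3-1}dU\,d\nu_0,\qquad \sum_j\frac{(\partial_{r_j}\Psi)^2}{r_j}=9U(\partial_U\Psi)^2+\frac9U|\nabla\Psi|^2.\tag{5.4}$$

*Upper bound.* Suppose first that $\nu_0(f^2)=1$ and that $f$ is supported where $|\log(M/M_0)|\le\eta$, for some $M_0$. Normalize $\Psi\propto f(x)e^{-U/3}$ in $L^2(\prod r_jdr_j)$. Under $\Psi^2$ the variable $U$ is independent of $x$ and has a Gamma law, with mean $N$ and with mean of $1/U$ equal to $1/(N-\frac32)$.

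Let $\phi^2r\,dr$ be the average of the $N$ one particle marginals of $\Psi^2$. The Schwarz inequality, used as in [HO], and (5.4) give
$$T\le1+\frac{9\,\nu_0(|\nabla f|^2)}{N(N-3/2)},\qquad\langle r^3\rangle=1,\qquad\langle r^2\rangle=(1+o(1))\,\nu_0(M^{-2/3}f^2).$$
Insert these in (5.2). On the support of $f$, both $M$ and $d\nu/d\nu_0$ are constant up to a factor $1+O(\eta)$. Since $M\ge1$, all errors can be absorbed into the term containing $M$. For large $N$, uniformly in $M_0$, we obtain (5.3) for such $f$ with $\ell(z)+C\eta$ in place of $\ell_N$.

For general $f$ we use the IMS localization formula. Take $\chi_n=\chi(\eta^{-1}\log M-n)$, with $\chi$ smooth, supported in $[-1,1]$, and $\sum_n\chi_n^2=1$. By (5.1),
$$\sum_n|\nabla(\chi_nf)|^2\le|\nabla f|^2+C\eta^{-2}Mf^2 .$$
Summing over $n$ gives $\ell_N\le\ell(z)+C\eta+C(\eta N)^{-2}$.

*Lower bound.* Take $\phi=e^{h(r^3)}\in\mathcal S$, with $h$ smooth on $[0,\infty)$ and affine decreasing near infinity. Such functions approximate every element of $\mathcal S$, together with its $T$ and $\langle r^3\rangle$.

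Let $\Psi=\prod_j\phi(r_j)$, and let $f^2\nu_0$ be the law of $x$ under $\Psi^2$. Then $f$ is smooth and positive, and $\nabla f/f$ is the conditional mean of $\nabla\log\Psi$ given $x$. So $|\nabla f|^2/f^2$ is at most the conditional mean of
$$|\nabla\log\Psi|^2=U\sum_ju_jh'(u_j)^2-\Big(\sum_ju_jh'(u_j)\Big)^2.$$
We have $9\langle uh'^2\rangle=T$ and $\langle uh'\rangle=-\frac13$. By the law of large numbers, $9N^{-2}|\nabla\log\Psi|^2\to T\langle r^3\rangle-1$ in mean, and $M\to\langle r^3\rangle$ in probability.

Relative to $\nu_0$, the weights in (5.3) are $M^{-2/3}\le1$ and $M^{1/3}$. The latter is uniformly integrable, because $M\le\sqrt N$ and the event $K<\frac12$ has exponentially small probability. Thus (5.3) gives
$$\liminf\ell_N\ge(2z-1)^2/\langle r^3\rangle-T,$$
and $\ell_N\to\ell(z)$ follows.

The function $\phi_0\propto e^{-\vartheta r^3/3}$ belongs to $\mathcal S$, and has $T=\vartheta$ and $\langle r^3\rangle=1/\vartheta$. For this choice $f$ is constant, and the same computation gives $\nu(M)\to1/\vartheta$. Hence $\kappa_N/N\to\frac32\vartheta$ and $\Lambda_N/\kappa_N\to\ell/(4\vartheta)$.

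Let $F(y)=\inf_{\mathcal S}(T+y^2\langle r^3\rangle)$. Integration by parts shows that the right side of (2.4) is $(F(p\vartheta)-2p\vartheta)/(4\vartheta)$. Exchanging two suprema shows that its Legendre transform is $\ell/(4\vartheta)$. So (2.4) follows once $F$ is shown to be convex.

### 5.4. Convexity of $F$.

Let $h(m)$ be the infimum of $T+\langle r^3\rangle$ over normalized $\phi$ with $\langle r^2\rangle=m$. It is convex, because $T$ is convex in $\phi^2$. Since $T+\langle r^3\rangle-2=\int(\phi'+r^2\phi)^2dr$, its minimum is $2$, attained at $m=\vartheta^{2/3}$.

Let $\epsilon(\beta)$ and $\psi_\beta$ be the ground energy and ground state of $-r^{-1}\partial_r^2+r^3+\beta r^2$ in $L^2(r\,dr)$, with the Neumann condition at $0$. Scaling and convex duality give, for $y>0$,
$$F(y)=y\,h(y^{2/3})=\sup_\beta\big[y\,\epsilon(\beta)-\beta y^{5/3}\big].$$
For $y\ge\vartheta$ the supremum can be restricted to $\beta\le0$, so $F$ is convex there.

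For $0<y\le\vartheta$ it can be restricted to $\beta=\gamma y^{-5/3}$ with $\gamma\ge0$. Then $y\,\epsilon(\gamma y^{-5/3})$ is the ground energy of $-r^{-1}\partial_r^2+y^2r^3+\gamma r^2$. Its $y$-derivative is $2\langle r^3\rangle_{\psi_\beta}$. It is therefore enough to show that this mean decreases with $\beta$.

For $\beta<\beta'$, the Wronskian $\psi_\beta\psi_{\beta'}'-\psi_\beta'\psi_{\beta'}$ vanishes at $0$ and at $\infty$. Its derivative is
$$r\big[(\beta'-\beta)r^2-\epsilon(\beta')+\epsilon(\beta)\big]\psi_\beta\psi_{\beta'},$$
which changes sign once, from negative to positive. So $\psi_{\beta'}/\psi_\beta$ is decreasing, and the claim follows.

Finally $F(y)\ge2y$ with equality at $\vartheta$, so the two pieces join convexly. Since $F$ is even, continuous at $0$ and nondecreasing on $[0,\infty)$, it is convex on $\mathbb R$.

### 5.5. Distance from the Gaussian.

Since $\inf_{\mathcal S}\langle r^3\rangle=1$, we have $F(y)/y^2\to1$. This gives the limiting ratio $\vartheta$ in Theorem 3. Next,
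$$\tfrac14(p-1)^2-Z_\infty(p)=\tfrac14\big(1+p^2-F(p\vartheta)/\vartheta\big).$$
The right side is nonnegative (test with $\phi_0$), is convex as a function of $p^2$, and vanishes at $p^2=1$. So (2.5) follows from $F(0)\ge0.964\,\vartheta$.

We use Temple's inequality, [RS]: if a trial state has mean energy $m_1$ and energy variance $m_2$, and the second eigenvalue is at least $m'>m_1$, then the ground energy is at least $m_1-m_2/(m'-m_1)$.

Apply it to $-r^{-1}\partial_r^2+\frac32\vartheta r^2$ with trial state $\phi_0$. The operator multiplies $\phi_0$ by $\vartheta(2-\vartheta r^3+\frac32r^2)$, so
$$m_1=\tfrac52\vartheta,\qquad m_2=\vartheta^2\Big(\frac{9\,\Gamma(2/3)}{4\,\Gamma(4/3)^2}-\frac{15}4\Big)<0.071\,\vartheta^2 .$$
If $\phi(\frac76)=0$, the Schwarz inequality on each side of $\frac76$ gives
$$\int_0^{7/4}r\phi^2dr\le\tfrac4{81}\big(\tfrac74\big)^3\,T\le\frac{T}{4.5\,\vartheta}.$$
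For $r\ge\frac74$ the potential exceeds $4.5\,\vartheta$. By the min–max principle we may take $m'=4.5\,\vartheta$. Hence $F(0)+\frac32\vartheta\ge(2.5-0.0355)\vartheta$, and Theorem 3 is proved. ∎

## §6. Conclusions. Outlook.

*(i) The initial state matters.* Suppose $DE>N$, which is the case for $E=1$ and all $N\ge2$. The motion that stays at $-\mathbf 1$ gives $\mathbb E_{-\mathbf 1}e^{-DA_t}\ge e^{(DE-N)t}$. So (4.3) is false for that initial state, although Lemma 1 holds. Motions without collisions also show that $\mu_+$ gives mass at least $c\,\varepsilon^{N/E}\gg\varepsilon^D$ to the $\varepsilon$-ball around $\mathbf 1$. Thus $\mu_+$ has no bounded density. Theorem 1 therefore cannot be obtained from (3.1) by a bounded change of density or by an estimate uniform in the initial state.

*(ii) The Gaussian question.* By Theorem 2, the curvature at $p=1$ of the weak field limit differs from the Green–Kubo value $\frac12$. A feature of this model is that all $N$ speeds are conserved at $E=0$, and their slow fluctuations enter through $M$. On the other hand, (2.5) proves a near Gaussian behavior of the kind noticed in [BGG]. On $[-1,1]$, where $Z_\infty$ falls from $1$ to $0$, the error of (1.2) is below one percent of that range. The limits are taken in the order $\tau\to\infty$, $E\to0$, $N\to\infty$, so we make no numerical comparison with data at $E=1$.

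*(iii) What is not covered.* The dilute limit is taken before $\tau\to\infty$. It removes the collisions between moving particles and leaves the thermostat as their only interaction. We also measure $\tau$ in true time rather than in collisions. Nothing is proved here for periodic obstacles of fixed size, or about the Axiom A scenario of [BGG].

## Appendix. The dilute limit.

Let the obstacle centers form a Poisson process of intensity $1/(2a)$ in the plane. A particle reflects elastically when its center is at distance $a$ from an obstacle center. The particles may have hard cores of radius at most $a$. Their initial positions are independent with fixed densities, and their velocities have law $\mu_0$.

**Proposition.** *On every finite time interval, the law of the velocities under (2.1) converges in total variation, as $a\to0$, to that of the process (2.1), (2.2). The probability that the mechanical motion is undefined tends to zero.*

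By Lemma 1, averaging afterwards over a long waiting time produces $\mu_+$.

*Proof.* We follow the method of [G]. Attach positions to the Markov process through $\dot q_j=v_j$. Call a trajectory *simple* if no two particles meet, and no collision point is visited at another time or by another particle.

*Almost every trajectory is simple.* For distinct particles this follows by integrating over the initial positions, because a rectifiable curve has zero area.

For a single particle $j$, the quantity
$$V=(\operatorname{Im}v_j)^2/(E^2-\alpha^2)$$
is constant between consecutive collisions of the system. Since $N\ge2$, it is almost surely a nonconstant analytic function of the last collision angle. So it takes different values on different free flights.

Any arc of a free flight determines $V$. Indeed the curvature $E|\sin\theta_j|/|v_j|^2$ gives the speed, and $\frac d{dt}\operatorname{Im}v_j=-\alpha\operatorname{Im}v_j$ then gives $|\alpha|$. Two free flights are therefore analytic arcs with finitely many common points. A single free flight is monotone in the vertical coordinate.

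So the particle lies on its own earlier trace at only finitely many times. The collision rate is bounded, so almost surely no collision occurs at such a time. By (3.1) the same holds for the later trace.

*Realization by obstacles.* Given a simple trajectory, place at each collision the obstacle that produces the prescribed deflection. For small $a$ these obstacles touch the trajectory only at their own collisions, and the hard cores never meet. If no other center lies within distance $a$ of the $N$ paths, the mechanical motion coincides with the given trajectory.

The area element of the center attached to a collision is $\frac a2|v_j|\sin\frac\varphi2\,dt\,d\varphi$. Multiplied by the intensity, it gives (2.2). The excluded region has area at most $2a\int\sum_j|v_j|\,dt+N\pi a^2$.

Hence the mechanical law dominates $e^{-N\pi a/2}$ times the Markov law, restricted to the trajectories for which $a$ is small enough. The mass of this restriction tends to $1$, which proves the proposition. ∎
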